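\documentclass[11pt,fleqn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\def\ba{\boldsymbol{a}}
\def\bc{\boldsymbol{c}}
\def\bd{\boldsymbol{d}}
\def\be{\boldsymbol{e}}
\def\br{\boldsymbol{r}}
\def\bt{\boldsymbol{t}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bx{\boldsymbol{x}}
\def\bz{\boldsymbol{z}}
\def\bX{\boldsymbol{X}}
\def\bY{\boldsymbol{Y}}
\def\bell{\boldsymbol{\ell}}
\def\bbeta{\boldsymbol{\beta}}
\def\bmu{\boldsymbol{\mu}}
\def\bnu{\boldsymbol{\nu}}
\def\bpi{\boldsymbol{\pi}}
\def\btau{\boldsymbol{\tau}}
\def\btheta{\boldsymbol{\theta}}
\def\bvarphi{\boldsymbol{\varphi}}
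\def\bzero{\mathbf{0}}
\def\bone{\mathbf{1}}
\def\ri{\mathrm{i}}
\def\cp{\mathrm{cp}}

\title{A short proof of the exact asymptotics of the stationary distribution in an arbitrary direction in a two-dimensional QBD process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a discrete-time two-dimensional quasi-birth-and-death process and its stationary probabilities along a ray $k\bc+\bx$, where $\bc\in\mathbb{N}^2$. Ozawa (arXiv:2301.02434) proved that they decay either like $k^{-\frac12}e^{-\xi_{\bc}k}$ or like $e^{-\xi_{\bc}k}$, and determined when each form occurs. His proof rests on three earlier papers and on the analytic extension of a G-matrix function. We give a short, self-contained proof of the whole theorem, including the value of $\xi_{\bc}$ and the boundary cases. It uses a last-exit decomposition, the renewal theorem and a local limit theorem. All directions are treated at once, and several of the original assumptions are not needed. The argument also answers Ozawa's question on the decay function of the occupation measure.

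\smallskip
\textit{Keywords}: quasi-birth-and-death process, Markov additive process, stationary distribution, asymptotic decay function, last-exit decomposition, local limit theorem
\end{abstract}

\section{Introduction}

The subject of this paper is the discrete-time two-dimensional quasi-birth-and-death process (2d-QBD process) $\{\bY_n\}=\{(\bX_n,J_n)\}$. It is a skip-free reflecting random walk on $\mathbb{Z}_+^2$ whose steps are modulated by a phase $J_n$ in a finite set $S_0$. Suppose that it is positive recurrent, and let $\bnu_{\bx}$ be the row vector of stationary probabilities at level $\bx$. Given a direction $\bc\in\mathbb{N}^2$, we seek a decay function $h_{\bc}(k)$ such that $\bnu_{k\bc}/h_{\bc}(k)$ tends to a positive vector. The exponential rate of $h_{\bc}$ is the decay rate $\xi_{\bc}$.

For walks without phases, this problem goes back to Malyshev \cite{Malyshev73}; see Borovkov and Mogul'skii \cite{Borovkov01} and Ignatiouk-Robert \cite{Ignatiouk23} for extensions. For the 2d-QBD process, the coordinate directions were treated by Ozawa \cite{Ozawa13} and by Ozawa and Kobayashi \cite{Ozawa18}. Building on those papers, Ozawa \cite{Ozawa22} found $\xi_{\bc}$, and found $h_{\bc}$ when $\xi_{\bc}$ is below a certain value $\theta_{\bc}^{max}$. He settled the remaining case in \cite{Ozawa23}. That proof, the only one we know, reduces the problem to $\bc=(1,1)$ by enlarging the phase space. It then extends a G-matrix function analytically through its Jordan decomposition and applies singularity analysis to $\sum_k z^k\bnu_{k\bc}$.

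In this paper, we prove the complete result without these steps and without relying on the theorems of the four papers. Two observations make the proof short.
\begin{itemize}
\item[(1)] One last-exit lemma gives both the $k^{-\frac12}$ asymptotics in the interior and the geometric asymptotics on an axis. The limits are sums of escape probabilities with nonnegative weights, so their positivity is immediate.
\item[(2)] The full asymptotics on the axes are not needed. Whenever an axis determines the decay in direction $\bc$, convexity forces the probabilities on that axis into the simplest, purely geometric, regime. Its contribution is then a sum of Gaussian weights, which tends to $1$, or to $\frac12$ in the boundary cases.
\end{itemize}

The individual tools have precedents. Combining a harmonic change of measure with renewal theory and escape probabilities is the method of McDonald \cite{McDonald99} and Foley and McDonald \cite{Foley05}. The comparison of killed and free Green functions in the quadrant appears in Ignatiouk-Robert and Loree \cite{Ignatiouk10}. Lemma \ref{le:llt} is a variant of the Ney--Spitzer theorem \cite{Ney66}, whose versions with phases are due to Babillot \cite{Babillot88}, Dussaule \cite{Dussaule20} and Ballu \cite{Ballu24}; we prove the form that we need. The matrix $K(s)$ of Section \ref{sec:axis} comes from \cite{Ozawa13,Ozawa18}, and the idea of passing bounds from one axis to the other is found there and in Miyazawa \cite{Miyazawa09}. The compensation equation \eqref{eq:compensation} is taken from \cite{Ozawa22}.

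Section \ref{sec:model} gives the model and the theorem. Section \ref{sec:prelim} collects the preliminary lemmas, and Section \ref{sec:proof} proves the theorem. Section \ref{sec:conclusion} is a remark on the occupation measure.

\section{Model description and main results} \label{sec:model}

\subsection{Model description}

We follow the notation of \cite{Ozawa23}, but work with moment generating functions. Inequalities between vectors are componentwise, and $S_0=\{1,\dots,s_0\}$.

For $\alpha\subset\{1,2\}$, let $\mathbb{B}^\alpha$ be the set of $\bx\in\mathbb{Z}_+^2$ whose positive coordinates are exactly those indexed by $\alpha$. From a level in $\mathbb{B}^\alpha$, the process $\{\bY_n\}$ makes a step $\bd\in\{-1,0,1\}^2$ according to an $s_0\times s_0$ block $A^\alpha_{\bd}$, which is zero if the step would leave the quadrant. This defines its transition matrix $P$.

Removing boundaries yields three Markov additive processes. The process $\{\bY^{\{1\}}_n\}$ on $\mathbb{Z}\times\mathbb{Z}_+\times S_0$ uses $A^{\{1\}}_{\bd}$ on the axis $x_2=0$ and $A^{\{1,2\}}_{\bd}$ elsewhere. The process $\{\bY^{\{2\}}_n\}$ is defined symmetrically. The \textit{free process} $\{\bY^{\{1,2\}}_n\}$ on $\mathbb{Z}^2\times S_0$ uses $A^{\{1,2\}}_{\bd}$ everywhere. Let $P^\alpha$ be their transition matrices and $\Phi^\alpha=\sum_{n\ge0}(P^\alpha)^n$ their fundamental matrices. We drop the superscript $\{1,2\}$ from $A$ and $\Phi$. Blocks are written as $\Phi_{\bx,\bx'}$ and entries as $\Phi(y,y')$, where $y=(\bx,j)$ denotes a state.

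\begin{assumption} \label{as:irreducible}
The process $\{\bY_n\}$ and the three Markov additive processes are irreducible.
\end{assumption}

The mean drifts are the almost sure limits $\ba=(a_1,a_2)=\lim_n \bX^{\{1,2\}}_n/n$ and $a^{\{i\}}=\lim_n X^{\{i\}}_{i,n}/n$.

\begin{assumption} \label{as:stable}
The process $\{\bY_n\}$ is positive recurrent, $a^{\{1\}}<0$ and $a^{\{2\}}<0$.
\end{assumption}

\begin{remark} \label{re:drift}
If $a_2\ge0$, the ordinary QBD process $\{(X^{\{1\}}_{2,n},J^{\{1\}}_n)\}$ is not positive recurrent \cite[Chapter 7]{Latouche99}. Then $\{\bY^{\{1\}}_n\}$ spends a vanishing fraction of time on the axis, and so $a^{\{1\}}=a_1$. Likewise, $a^{\{2\}}=a_2$ if $a_1\ge0$. Thus Assumption \ref{as:stable} holds in each of the three stable cases allowed by Assumption 2.5 of \cite{Ozawa23}, and it implies that $a_1<0$ or $a_2<0$. We need neither aperiodicity nor Assumptions 2.3 and 2.4 of \cite{Ozawa23}.
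\end{remark}

\subsection{Main results}

Put $A^\alpha(\btheta)=\sum_{\bd}e^{\langle\btheta,\bd\rangle}A^\alpha_{\bd}$. For real $\btheta$, let $\chi(\btheta)$ be the Perron--Frobenius eigenvalue of $A(\btheta)$ and $\bv(\btheta)$ a positive right eigenvector. Define
\[
\Gamma=\{\btheta\in\mathbb{R}^2:\chi(\btheta)<1\}.
\]
The function $\chi$ is log-convex, with $\chi(\bzero)=1$ and $\nabla\chi(\bzero)=\ba$. Hence $\Gamma$ is open and convex, $\bzero\in\partial\Gamma$, and $\Gamma$ contains positive points arbitrarily close to $\bzero$. We see in Section \ref{sec:free} that $\bar\Gamma$ is compact and strictly convex.

Let $(\theta_i^{min},\theta_i^{max})$ be the projection of $\Gamma$ on the $i$-th coordinate, and put
\[
\bar\eta_2(s)=\max\{w:(s,w)\in\bar\Gamma\},\qquad \bar\eta_1(w)=\max\{s:(s,w)\in\bar\Gamma\}.
\]
For $\bc\in\mathbb{N}^2$, let $\btheta^{\bc}$ be the point of $\bar\Gamma$ at which $\langle\bc,\btheta\rangle$ attains its maximum $\theta_{\bc}^{max}$. It lies on the graphs of both functions, with $\bar\eta_2'(\theta^{\bc}_1)=-c_1/c_2$ and $\bar\eta_1'(\theta^{\bc}_2)=-c_2/c_1$. For $s\ge0$, put
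\[
F_i(s)=\max\{\langle\bc,\btheta\rangle:\btheta\in\bar\Gamma,\ \theta_i\le s\}.
\]
Thus $F_1(s)=c_1s+c_2\bar\eta_2(s)$ if $s\le\theta_1^{\bc}$, and $F_1(s)=\theta_{\bc}^{max}$ otherwise.

Let $\bar A^{\{1\}}(s)$ be the matrix with blocks $\sum_n e^{sn}P^{\{1\}}_{(0,m),(n,m')}$, $m,m'\in\mathbb{Z}_+$, and define $\bar A^{\{2\}}(s)$ symmetrically. For a nonnegative matrix $Q$, let $\cp(Q)=\sup\{\rho:\sum_n\rho^nQ^n<\infty\}$. Define $\btheta^*=(\theta_1^*,\theta_2^*)$ by
\[
\theta_i^*=\sup\{s<\theta_i^{max}:\cp(\bar A^{\{i\}}(s))>1\}.
\]
These are the numbers $\theta_i^*$ of \cite{Ozawa23}, where the bound by $\theta_i^{max}$ is implicit. They are positive by Lemma \ref{le:kappa}.

\begin{theorem} \label{th:main}
Let $\bc\in\mathbb{N}^2$, and put $\xi_{\bc}=\min\{F_1(\theta_1^*),F_2(\theta_2^*)\}$ and
\[
h_{\bc}(k)=\begin{cases} k^{-\frac12}e^{-\xi_{\bc}k} & \text{if }\btheta^{\bc}<\btheta^*,\\ e^{-\xi_{\bc}k} & \text{otherwise.}\end{cases}
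\]
Then, for every $\bx\in\mathbb{Z}_+^2$, $\bnu_{k\bc+\bx}/h_{\bc}(k)$ converges to a positive vector as $k\to\infty$.
\end{theorem}

In particular, $\xi_{\bc}$ is the decay rate. In \cite{Ozawa23}, the model is said to be of Type 1 if $\theta_1^*\ge\bar\eta_1(\theta_2^*)$ and $\bar\eta_2(\theta_1^*)\le\theta_2^*$. The next statement shows that Theorem \ref{th:main} contains Theorem 2.2 and Corollary 2.1 of that paper. Vertical tangents are given the slope $-\infty$; in particular, $0^{-1}=-\infty$.

\begin{corollary}
The factor $k^{-\frac12}$ is present if and only if the model is of Type 1 and $\bar\eta_2'(\theta_1^*)<-c_1/c_2<\bar\eta_1'(\theta_2^*)^{-1}$.
\end{corollary}

\begin{proof}
By strict concavity, $\btheta^{\bc}<\btheta^*$ is equivalent to the pair of inequalities $\bar\eta_2'(\theta_1^*)<-c_1/c_2$ and $\bar\eta_1'(\theta_2^*)<-c_2/c_1$. It implies $\bar\eta_2(\theta_1^*)<\theta_2^{\bc}<\theta_2^*$ and $\bar\eta_1(\theta_2^*)<\theta_1^{\bc}<\theta_1^*$, hence Type 1. It remains to check that $\bar\eta_1'(\theta_2^*)\le0$ in Type 1, so that the second inequality of the pair may be inverted. If this derivative were positive, $\bar\eta_2$ would exceed $\theta_2^*$ at both ends of $[\bar\eta_1(\theta_2^*),\theta_1^{max}]$. By concavity it would do so on the whole interval, which is impossible in Type 1.
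\end{proof}

\section{Preliminaries} \label{sec:prelim}

Every statement below has a counterpart with the two coordinates exchanged, which we use freely. Besides the Perron--Frobenius theorem and the law of large numbers for Markov additive processes, we use two classical results.
\begin{itemize}
\item Kingman's theorem \cite{Kingman61}, already applied to $\chi$: if the entries of a nonnegative matrix are log-convex functions (or zero), so is its spectral radius.
\item The renewal theorem \cite[Section 24]{Spitzer76}: for an irreducible random walk on $\mathbb{Z}$ with finite mean step $\mu>0$, the expected number of visits to $n$ tends to $1/\mu$ as $n\to+\infty$.
\end{itemize}

If $f>0$ is harmonic for a stochastic matrix $P'$, the \textit{twisted} chain has transition probabilities $P'(y,y')f(y')/f(y)$. We denote its law by $\mathbb{P}^f_y$. Its fundamental matrix is obtained from that of $P'$ in the same way, and for a stopping time $\zeta$,
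\begin{equation} \label{eq:twist}
\mathbb{E}_y[f(\bY_\zeta);\zeta<\infty]=f(y)\,\mathbb{P}^f_y(\zeta<\infty).
\end{equation}
Put $f_{\btheta}(\bx,j)=e^{\langle\btheta,\bx\rangle}v_j(\btheta)$, so that $P^{\{1,2\}}f_{\btheta}=\chi(\btheta)f_{\btheta}$. For $\btheta\in\partial\Gamma$, the free process twisted by $f_{\btheta}$ has mean drift $\nabla\chi(\btheta)$, an outward normal of $\Gamma$; see \cite[Chapter XI]{Asmussen03}.

\subsection{A local limit theorem for the free process} \label{sec:free}

If the free process moves from $(\bzero,1)$ to $(\bx,1)$ in $n$ steps with probability $p>0$, then $\chi(\btheta)^n\ge pe^{\langle\btheta,\bx\rangle}$. Taking $\bx=(\pm1,0),(0,\pm1)$ shows that $\Gamma$ is bounded. For $\bz\in\mathbb{C}^2$ with real part in $\Gamma$, we have the absolutely convergent expansion
\begin{equation} \label{eq:gf}
\sum_{\bx}e^{\langle\bz,\bx\rangle}\Phi_{\bzero,\bx}=(I-A(\bz))^{-1}.
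\end{equation}
In particular $\Phi$ is finite, and it is bounded because $\Phi(y,y')\le\Phi(y',y')$.

The levels of the free process at its successive visits to phase $1$ form an ordinary irreducible random walk on $\mathbb{Z}^2$. Let $\psi$ be the moment generating function of its step.

\begin{lemma} \label{le:resolvent}
For $\bz$ with real part in a neighborhood of $\bar\Gamma$, $\psi(\bz)$ is analytic, and there are analytic matrices $W(\bz)$ and $M(\bz)$ such that
\[
(I-A(\bz))^{-1}=W(\bz)+\frac{M(\bz)}{1-\psi(\bz)}\qquad\text{if }\psi(\bz)\ne1.
\]
At real points, $\psi-1$ has the sign of $\chi-1$. For $\btheta\in\partial\Gamma$, $M(\btheta)$ is $\bv(\btheta)$ times a positive row vector.
\end{lemma}

\begin{proof}
Let $\be=(1,0,\dots,0)^\top$ and $D=I-\be\be^\top$. At real points, the spectral radius of $AD$ is strictly less than $\chi$. So $W=\sum_n(AD)^n$ is analytic in the stated region, and $\psi=\be^\top WA\be$. Since $I-A=W^{-1}-A\be\be^\top$, the formula holds with $M=(WA\be)(\be^\top W)$. At real points, both factors of $M$ are positive by irreducibility. The remaining claims follow from the identity $A(WA\be)=WA\be+(\psi-1)A\be$.
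\end{proof}

Because the walk is irreducible, $\psi$ has a positive definite Hessian. Moreover,
\begin{equation} \label{eq:nonzero}
\psi(\btheta+\ri\bt)\ne1\quad\text{for }\btheta\in\bar\Gamma,\ \bt\in[-\pi,\pi]^2,\quad\text{unless }\btheta\in\partial\Gamma\text{ and }\bt=\bzero,
\end{equation}
since equality forces $\psi(\btheta)=1$ and $e^{\ri\langle\bt,\bx\rangle}=1$ for every possible step $\bx$. It follows that $\bar\Gamma$ is strictly convex and that $\partial_2\psi>0$ at $(s,\bar\eta_2(s))$ for $\theta_1^{min}<s<\theta_1^{max}$. On this interval $\bar\eta_2$ is therefore analytic, and differentiating $\psi(s,\bar\eta_2(s))=1$ twice gives $\bar\eta_2''<0$.

\begin{lemma} \label{le:llt}
Let $\theta_1^{min}<s<\theta_1^{max}$, $\btheta=(s,\bar\eta_2(s))$, $\gamma=-\bar\eta_2'(s)$ and $\sigma^2=-\bar\eta_2''(s)$. Put
\[
p_m(n)=e^{\langle\btheta,(n,m)\rangle}\Phi_{\bzero,(n,m)},
\]
and let $N_m$ be the normal density with mean $\gamma m$ and variance $\sigma^2m$. There is a positive row vector $\bu$ such that, with $\bv=\bv(\btheta)$, entrywise as $m\to\infty$,
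\[
\sqrt m\,\sup_{n\in\mathbb{Z}}|p_m(n)-N_m(n)\bv\bu|\to0,\qquad \sum_{n\in\mathbb{Z}}|p_m(n)-N_m(n)\bv\bu|\to0.
\]
In particular, $\sup_n p_m(n)=O(m^{-\frac12})$.
\end{lemma}

\begin{proof}
Write $\eta=\bar\eta_2$ and choose $b$ with $(s,b)\in\Gamma$. By \eqref{eq:gf}, for $|t|\le\pi$,
\[
\hat p_m(t):=\sum_n e^{\ri tn}p_m(n)=\frac1{2\pi\ri}\int_{b-\ri\pi}^{b+\ri\pi}e^{m(\eta(s)-w)}(I-A(s+\ri t,w))^{-1}\,dw.
\]
The integrand is $2\pi\ri$-periodic in $w$. By \eqref{eq:nonzero}, its only singularity with $b\le\operatorname{Re}w\le\eta(s)$ and $|\operatorname{Im}w|\le\pi$ is at $t=0$, $w=\eta(s)$. Near that point, the implicit function theorem shows that the singularities are the simple poles $w=\eta(s+\ri t)$.

By compactness, there is $\delta>0$ with the following property for all small $\varepsilon>0$. If $|t|\le\varepsilon$, moving the contour to $\operatorname{Re}w=\eta(s)+\delta$ crosses this pole and no other. If $\varepsilon<|t|\le\pi$, it can be moved to $\operatorname{Re}w=\eta(s)+\delta'$ without meeting a pole, for some $\delta'\in(0,\delta]$ independent of $t$. Hence, uniformly in $t$,
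\[
\hat p_m(t)=1_{\{|t|\le\varepsilon\}}R(t)\,e^{m(\eta(s)-\eta(s+\ri t))}+O(e^{-\delta'm}),
\]
where $R(t)$ is the value of $M/\partial_2\psi$ at $(s+\ri t,\eta(s+\ri t))$. By Lemma \ref{le:resolvent}, $R(0)=\bv\bu$ with $\bu$ positive.

Put $\Lambda(t)=\eta(s)-\eta(s+\ri t)-\ri\gamma t=-\sigma^2t^2/2+O(|t|^3)$, and take $\varepsilon$ so small that $\operatorname{Re}\Lambda(t)\le-\sigma^2t^2/4$ for $|t|\le\varepsilon$. By Fourier inversion, the first quantity in the lemma is at most
\[
\int_{\mathbb{R}}\Bigl|1_{\{|t|\le\varepsilon\sqrt m\}}R(t/\sqrt m)\,e^{m\Lambda(t/\sqrt m)}-R(0)e^{-\sigma^2t^2/2}\Bigr|\,dt+o(1),
\]
which tends to zero by dominated convergence.

The second limit follows from the first on any window $|n-\gamma m|\le L\sqrt m$. Both sequences are nonnegative and have total mass tending to $\bv\bu$, since $\hat p_m(0)\to R(0)$. So the mass of each outside the window is small when $L$ and $m$ are large.
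\end{proof}

\subsection{Returns to an axis} \label{sec:axis}

In this subsection the chain is $\{\bY^{\{1\}}_n\}$, and $T=\inf\{n\ge1:X_{2,n}=0\}$. Let $\btheta=(s,w)\in\Gamma$ and $\rho=1/\chi(\btheta)>1$. Off the axis the chain moves like the free process, so $\rho^{n\wedge T}f_{\btheta}(\bY_{n\wedge T})$, $n\ge1$, is a nonnegative martingale. By Fatou's lemma, there is a constant $C=C(\btheta)$ such that, for all $y$,
\begin{equation} \label{eq:return}
\mathbb{E}_y[\rho^Te^{sX_{1,T}};T<\infty]\le Cf_{\btheta}(y).
\end{equation}
Define irreducible $s_0\times s_0$ matrices by
\[
K(s,\rho)_{jj'}=\mathbb{E}_{(\bzero,j)}[\rho^Te^{sX_{1,T}};T<\infty,\ J_T=j'],\qquad K(s)=K(s,1).
\]
For $0<s<\theta_1^{max}$, \eqref{eq:return} shows that $K$ is finite, and thus analytic, near $(s,1)$. The Perron--Frobenius eigenvalue $\kappa(s)$ of $K(s)$ is therefore analytic and convex on this interval.

\begin{lemma} \label{le:kappa}
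We have $\theta_1^*>0$, and $\kappa(s)<1$ for $0<s<\theta_1^*$. If $\theta_1^*<\theta_1^{max}$, then $\kappa(\theta_1^*)=1$ and $\kappa'(\theta_1^*)>0$.
\end{lemma}

\begin{proof}
The $(0,0)$ block of $\sum_n\rho^n\bar A^{\{1\}}(s)^n$ is $\sum_nK(s,\rho)^n$. By irreducibility and continuity in $\rho$, $\cp(\bar A^{\{1\}}(s))>1$ is therefore equivalent to $\kappa(s)<1$ on $(0,\theta_1^{max})$. By convexity, it suffices to show that $\kappa(s)<1$ for small $s>0$.

As $s\downarrow0$, $K(s)$ tends to the substochastic matrix $K(0)$, so we are done unless $K(0)$ is stochastic. In that case let $\bpi$ be its stationary vector, and let $\bmu$ be the column vector of the means $\mathbb{E}_{(\bzero,j)}[X_{1,T}]\in[-\infty,\infty)$. The successive return times satisfy $T_n\ge n$ and $X_{1,T_n}/T_n\to a^{\{1\}}<0$. Hence $\bpi\bmu=\lim_nX_{1,T_n}/n<0$. Let $\bpi(s)$ be the left Perron--Frobenius vector of $K(s)$ with $\bpi(s)\bone=1$. Then $\bpi(s)\to\bpi$, and by monotone convergence
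\[
\frac{\kappa(s)-1}{s}=\bpi(s)\,\frac{K(s)\bone-\bone}{s}\to\bpi\bmu<0\qquad(s\downarrow0).\qedhere
\]
\end{proof}

\subsection{A last-exit lemma}

Split $\mathbb{Z}_+^2\times S_0$ into two nonempty sets $E$ and $B$. Let $P'$ be a stochastic matrix on a larger state space whose rows indexed by $E$ are those of $P$, and let $\Phi'$ be its fundamental matrix. Let $\zeta=\inf\{n\ge0:\bY_n\notin E\}$, let $P_E$ be the restriction of $P$ to $E\times E$, and put $\Phi_E=\sum_nP_E^n$. For $y\in E$, put $\lambda(y)=\sum_{y'\in B}\nu(y')P(y',y)$.

On $E$, stationarity reads $\nu=\lambda+\nu P_E$, and $\nu P_E^n\to0$ by recurrence. Iterating gives
\begin{equation} \label{eq:lastexit}
\nu=\lambda\Phi_E\le\lambda\Phi'\quad\text{on }E.
\end{equation}

\begin{lemma} \label{le:lastexit}
Let $f>0$ be harmonic for $P'$, and suppose that $q(y)=\mathbb{P}^f_y(\zeta=\infty)$ is not identically zero. Let $y_k\in E$ and $b_k>0$ be such that $b_k\Phi'(y,y_k)/f(y)\to1$ for every $y$. Suppose that this ratio is bounded uniformly over large $k$ and $y\in B\cup\operatorname{supp}\lambda$. Then
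\[
\liminf_{k\to\infty}b_k\nu(y_k)\ge L:=\sum_{y\in E}\lambda(y)f(y)q(y)>0.
\]
If $\lambda f<\infty$, then $b_k\nu(y_k)\to L<\infty$.
\end{lemma}

\begin{proof}
For $y\in E$, we have $\Phi_E(y,y_k)=\Phi'(y,y_k)-\mathbb{E}_y[\Phi'(\bY_\zeta,y_k);\zeta<\infty]$, and $\bY_\zeta\in B$. By dominated convergence and \eqref{eq:twist},
\begin{equation} \label{eq:killed}
b_k\Phi_E(y,y_k)\to f(y)-\mathbb{E}_y[f(\bY_\zeta);\zeta<\infty]=f(y)q(y).
\end{equation}
Insert this into \eqref{eq:lastexit}, using Fatou's lemma for the first claim and dominated convergence for the second. To see that $L>0$, take $y'$ with $q(y')>0$. Since $\nu(y')>0$, \eqref{eq:lastexit} provides $y$ with $\lambda(y)\Phi_E(y,y')>0$, and then $q(y)>0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}} \label{sec:proof}

\subsection{Methodology and outline of the proof}

Put $\bvarphi_1(s)=\sum_{n\ge0}e^{sn}\bnu_{(n,0)}$ and $\bvarphi_2(s)=\sum_{n\ge0}e^{sn}\bnu_{(0,n)}$. Let $\tau_i=\sup\{s:\bvarphi_i(s)<\infty\}\in[0,\infty]$ and $\btau=(\tau_1,\tau_2)$. We do not compute $\btau$. The following information about it is enough.

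\begin{proposition} \label{pr:axis}
\begin{itemize}
\item[(1)] $\tau_1>0$ and $\tau_2>0$.
\item[(2)] If $\theta_1^*<\theta_1^{max}$, then $\tau_1\le\theta_1^*$.
\item[(3)] If $(\tau_1,w)\in\Gamma$ for some $w<\tau_2$, then $\tau_1=\theta_1^*$, and $e^{\tau_1n}\bnu_{(n,0)}$ converges to a positive vector $\bbeta$ with $\bbeta K(\tau_1)=\bbeta$.
\end{itemize}
\end{proposition}

Fix $\bc\in\mathbb{N}^2$ and $\bx\in\mathbb{Z}_+^2$, and write $\bx_k=(n_k,m_k)=k\bc+\bx$. The proof splits according to the position of $\btheta^{\bc}$ relative to $\btau$.

\begin{proposition} \label{pr:interior}
If $\btheta^{\bc}<\btau$, then $k^{\frac12}e^{\theta_{\bc}^{max}k}\bnu_{\bx_k}$ converges to a positive vector.
\end{proposition}

Suppose now that $\btheta^{\bc}<\btau$ fails, and put $\xi=\min\{F_1(\tau_1),F_2(\tau_2)\}$. Call an index $i$ \textit{dominant} if $\tau_i\le\theta_i^{\bc}$ and $F_i(\tau_i)=\xi$. A dominant index exists, because $F_i(\tau_i)$ takes the largest possible value $\theta_{\bc}^{max}$ when $\tau_i>\theta_i^{\bc}$.

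\begin{proposition} \label{pr:boundary}
If $\btheta^{\bc}<\btau$ fails, then $\tau_i=\theta_i^*$ for each dominant $i$, and $e^{\xi k}\bnu_{\bx_k}$ converges to a positive vector.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:axis}(2), $\min\{\tau_i,\theta_i^{max}\}\le\theta_i^*$ for $i=1,2$. If $\btheta^{\bc}<\btau$, it follows that $\btheta^{\bc}<\btheta^*$ and $\xi_{\bc}=\theta_{\bc}^{max}$, and Proposition \ref{pr:interior} gives the result. Otherwise a dominant index $i$ satisfies $\theta_i^*=\tau_i\le\theta_i^{\bc}$, so $\btheta^{\bc}<\btheta^*$ fails. We have $F_{i'}(\theta_{i'}^*)\ge F_{i'}(\tau_{i'})\ge\xi$ for both indices $i'$, with equality for $i'=i$. Thus $\xi=\xi_{\bc}$, and Proposition \ref{pr:boundary} gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{pr:axis}}

Take $P'=P^{\{1\}}$ and $E=\mathbb{N}\times\mathbb{Z}_+\times S_0$. The measure $\lambda$ is carried by the line $x_1=1$, and $\lambda f_{\btheta}<\infty$ whenever $\bvarphi_2(\theta_2)<\infty$.

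\smallskip
\textit{Step 1: below $\theta_1^*$.} Let $\btheta=(s,w)\in\Gamma$ with $0<s<\theta_1^*$. Lemma \ref{le:kappa} gives $\sum_nK(s)^n<\infty$. Summing over the successive visits to the axis and using \eqref{eq:return}, we get
\[
\sum_{n,j}e^{sn}\Phi^{\{1\}}(y,((n,0),j))\le C'f_{\btheta}(y)
\]
with $C'$ independent of $y$. By \eqref{eq:lastexit},
\begin{equation} \label{eq:transfer}
(s,w)\in\Gamma,\quad 0<s<\theta_1^*,\quad \bvarphi_2(w)<\infty\quad\Longrightarrow\quad\bvarphi_1(s)<\infty.
\end{equation}
By Remark \ref{re:drift} and symmetry, we may assume $a_1<0$ when proving (1). Then $(s,0)\in\Gamma$ for small $s>0$, and $\bvarphi_2(0)<\infty$, so $\tau_1>0$. Applying the counterpart of \eqref{eq:transfer} at a positive point of $\Gamma$ near $\bzero$ gives $\tau_2>0$. This proves (1).

\smallskip
\textit{Step 2: at $\theta_1^*$.} Let $s=\theta_1^*<\theta_1^{max}$. By Lemma \ref{le:kappa}, there are positive vectors with $\bell K(s)=\bell$, $K(s)\br=\br$ and $\bell\br=1$. Put
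\[
f(y)=\mathbb{E}_y[e^{sX_{1,T}}r_{J_T};T<\infty].
\]
This function is positive and equals $e^{sx_1}r_j$ on the axis. Hence it is harmonic for $P^{\{1\}}$, and the twisted chain returns to the axis almost surely, by \eqref{eq:twist}. The twisted chain is invariant under horizontal translations. Its return times have finite mean, because $K(s,\rho)<\infty$ for some $\rho>1$.

Observed on the axis, the twisted chain is a Markov additive process with stationary phase distribution $(\ell_jr_j)$ and mean step $\bell K'(s)\br=\kappa'(s)>0$. Since its individual steps are bounded and its return times have finite mean, $X_{1,n}\to\infty$ almost surely. So $q(y)>0$ for states $y$ far enough to the right.

Observed only at its visits to the axis in phase $j$, it is an irreducible random walk on $\mathbb{Z}$ with mean step $\kappa'(s)/(\ell_jr_j)$. Let $y_n=((n,0),j)$. By the renewal theorem, the expected number of visits to $y_n$ satisfies
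\[
\Phi^{\{1\}}(y,y_n)\,\frac{e^{sn}r_j}{f(y)}\to\frac{\ell_jr_j}{\kappa'(s)}
\]
for every starting state $y$. It is bounded by its value at $y=y_n$, which is finite and independent of $n$. Thus Lemma \ref{le:lastexit} applies with $b_n=e^{sn}\kappa'(s)/\ell_j$. It gives $\liminf_ne^{sn}\nu(y_n)>0$, which proves (2). If $\lambda f<\infty$, it also gives
\begin{equation} \label{eq:beta}
e^{sn}\bnu_{(n,0)}\to L\bell/\kappa'(s),\qquad 0<L<\infty.
\end{equation}

\textit{Step 3.} Let $\btheta=(\tau_1,w)\in\Gamma$ with $w<\tau_2$. If $\tau_1<\theta_1^*$, then \eqref{eq:transfer} applies with some $s>\tau_1$, because $\Gamma$ is open. This contradicts the definition of $\tau_1$. Hence $\theta_1^*\le\tau_1<\theta_1^{max}$, and $\tau_1=\theta_1^*$ by (2). By \eqref{eq:return}, $f$ is at most a constant times $f_{\btheta}$, so $\lambda f<\infty$. Now \eqref{eq:beta} proves (3). \qed

\subsection{Proof of Proposition \ref{pr:interior}} \label{sec:interior}

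Take $P'=P^{\{1,2\}}$, $E=\mathbb{N}^2\times S_0$, $f=f_{\btheta^{\bc}}$ and $y_k=(\bx_k,j)$. Since $\btheta^{\bc}<\btau$, we have $\lambda f<\infty$. The drift of the twisted process is a positive multiple of $\bc$, so $q(y)>0$ for states $y$ far enough inside the quadrant.

Use Lemma \ref{le:llt} with $s=\theta_1^{\bc}$, for which $\gamma=c_1/c_2$, and put
\[
b_k=\sqrt{2\pi\sigma^2c_2k}\;e^{\langle\btheta^{\bc},\bx_k\rangle}/u_j.
\]
For $y=(\bx',j')$ and $(n,m)=\bx_k-\bx'$,
\[
\frac{b_k\Phi(y,y_k)}{f(y)}=\sqrt{2\pi\sigma^2c_2k}\;\frac{[p_m(n)]_{j'j}}{v_{j'}u_j}.
\]
For fixed $y$ this tends to $1$, because $n-\gamma m$ is constant. It is bounded uniformly over $y$ with $x_2'\in\{0,1\}$, because $\sup_np_m(n)=O(m^{-\frac12})$. The counterpart of that estimate bounds it uniformly over $y$ with $x_1'\in\{0,1\}$. These states cover $B\cup\operatorname{supp}\lambda$, so Lemma \ref{le:lastexit} completes the proof. \qed

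\subsection{Proof of Proposition \ref{pr:boundary}}

Extend $\nu$ by zero to $\mathbb{Z}^2\times S_0$. Since $\Phi$ is bounded, $\nu\Phi$ is finite, and hence $\nu=(\nu-\nu P^{\{1,2\}})\Phi$. Replacing the first $\nu$ in the parentheses by $\nu P$ gives the compensation equation
\begin{equation} \label{eq:compensation}
\bnu_{\bx_k}=\bnu^{\emptyset}_k+\bnu^{\{1\}}_k+\bnu^{\{2\}}_k,\qquad
\bnu^\alpha_k=\sum_{\bx'\in\mathbb{B}^\alpha}\sum_{\bd}\bnu_{\bx'}(A^\alpha_{\bd}-A_{\bd})\Phi_{\bx'+\bd,\bx_k}.
\end{equation}
Lemma \ref{le:llt} at $\btheta^{\bc}$ gives $e^{\xi k}\bnu^\emptyset_k\to\bzero^\top$, because $\xi\le\theta_{\bc}^{max}$. By symmetry, it suffices to prove two claims. If $1$ is not dominant, then $e^{\xi k}\bnu^{\{1\}}_k$ tends to zero. If $1$ is dominant, then $\tau_1=\theta_1^*$ and $e^{\xi k}\bnu^{\{1\}}_k$ has a positive limit. For $s$ and $\btheta=(s,\bar\eta_2(s))$ as in Lemma \ref{le:llt}, we have
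\begin{equation} \label{eq:convolution}
e^{\langle\btheta,\bx_k\rangle}\bnu^{\{1\}}_k=\sum_{\bd}\sum_{n\ge1}e^{sn}\bnu_{(n,0)}\,e^{\langle\btheta,\bd\rangle}(A^{\{1\}}_{\bd}-A_{\bd})\,p_{m_k-d_2}(n_k-d_1-n).
\end{equation}

\textit{The index $1$ is not dominant.} There is $s<\tau_1$ with $\langle\bc,\btheta\rangle\ge\xi$. Indeed, take $s=\theta_1^{\bc}$ if $\theta_1^{\bc}<\tau_1$. Otherwise $F_1(\tau_1)>\xi$, and we take $s$ just below $\tau_1$. Since $\bvarphi_1(s)<\infty$, \eqref{eq:convolution} is $O(k^{-\frac12})$, which proves the first claim.

\smallskip
\textit{The index $1$ is dominant.} Take $s=\tau_1$, so that $0<s\le\theta_1^{\bc}$ and $\langle\bc,\btheta\rangle=\xi$.

We first check that $(s,w)\in\Gamma$ for some $w<\tau_2$. If $\theta_2\le\tau_2$, take $w$ just below $\theta_2$. Suppose that $\theta_2>\tau_2$. Since $F_2(\tau_2)\ge\xi$, some $\btheta'\in\bar\Gamma$ satisfies $\theta_2'\le\tau_2<\theta_2$ and $\langle\bc,\btheta'\rangle\ge\langle\bc,\btheta\rangle$. This forces $\theta_1'>s$. The point $(s/\theta_1')\btheta'$ lies strictly between $\bzero$ and $\btheta'$, so it belongs to $\Gamma$ by strict convexity. Its second coordinate is less than $\tau_2$, because $\tau_2>0$.

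Proposition \ref{pr:axis}(3) now gives $\tau_1=\theta_1^*$ and $e^{sn}\bnu_{(n,0)}\to\bbeta$. As this sequence is bounded, the second limit in Lemma \ref{le:llt} lets us replace $p_m$ by $N_m\bv\bu$ in \eqref{eq:convolution}, with error $o(1)$. As $\sup N_m\to0$, we may then replace $e^{sn}\bnu_{(n,0)}$ by $\bbeta$. We have $n_k-\gamma m_k=(c_1-\gamma c_2)k+O(1)$, where $\gamma\le c_1/c_2$, with equality exactly when $s=\theta_1^{\bc}$. Therefore
\[
\sum_{n\ge1}N_{m_k-d_2}(n_k-d_1-n)\to\omega:=\begin{cases}1&\text{if }s<\theta_1^{\bc},\\ \frac12&\text{if }s=\theta_1^{\bc}.\end{cases}
\]
Using $\bbeta A(\btheta)\bv=\bbeta\bv=\bbeta K(s)\bv$, we obtain
\begin{equation} \label{eq:limit}
e^{\langle\btheta,\bx_k\rangle}\bnu^{\{1\}}_k\to\omega\,\bbeta\bigl(A^{\{1\}}(\btheta)\bv-K(s)\bv\bigr)\,\bu.
\end{equation}

It remains to show that the vector in parentheses is nonnegative and nonzero. Let $q_1(y)$ be the probability that the free process twisted by $f_{\btheta}$ and started at $y$ has $X_{2,n}\ge1$ for all $n\ge0$. By \eqref{eq:twist}, the $j$-th entry of the vector is the following expectation for the chain $\{\bY^{\{1\}}_n\}$:
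\[
\mathbb{E}_{(\bzero,j)}[f_{\btheta}(\bY_1)]-\mathbb{E}_{(\bzero,j)}[f_{\btheta}(\bY_T);T<\infty]=\mathbb{E}_{(\bzero,j)}[f_{\btheta}(\bY_1)q_1(\bY_1)]\ge0.
\]
The twisted process drifts upward, so $q_1(y)>0$ for some $y$. By irreducibility, $\{\bY^{\{1\}}_n\}$ has a path from the axis to $y$. The state that follows the last visit of this path to the axis also has $q_1>0$. By horizontal translation invariance, the expectation above is positive for some $j$. Since $\bbeta$ and $\bu$ are positive, so is the limit in \eqref{eq:limit}. \qed

\section{Concluding remark} \label{sec:conclusion}

For $E=\mathbb{N}^2\times S_0$, the entries of $\Phi_E$ form the occupation measure of the free process killed on leaving the open quadrant. Section 5 of \cite{Ozawa23} asks whether it has the same decay function as $\Phi$. The limit \eqref{eq:killed} does not involve $\lambda$, so the argument of Section \ref{sec:interior} gives, for every $\bc\in\mathbb{N}^2$ and $y\in E$,
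\[
\lim_{k\to\infty}k^{\frac12}e^{\theta_{\bc}^{max}k}\,\Phi_E(y,(k\bc,j))=\frac{f_{\btheta^{\bc}}(y)\,q(y)\,u_j}{\sqrt{2\pi\sigma^2c_2}}.
\]
If the killed process is irreducible, as is assumed in \cite{Ozawa23}, then $q(y)>0$ for every $y\in E$. The answer is therefore affirmative: the decay function is $k^{-\frac12}e^{-\theta_{\bc}^{max}k}$.

\end{document}
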